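\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PGL}{{\rm PGL}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{ex}[lemma]{Example}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{open}{Open problem}

\title{Optimal locally repairable codes of arbitrary locality via isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A locally repairable code is {\it optimal} if it meets the Singleton-type bound. Tamo and Barg \cite{TB14} found optimal $q$-ary codes of every dimension and of length close to $q$, but only for localities $r$ that suit the arithmetic of $q$. For general $r$, their method guarantees a length of about $q/r!$. Much subsequent work has enlarged the list of suitable pairs $(q,r)$. It has remained open whether every field admits optimal codes of every locality and dimension whose length is an absolute constant times $q$.

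In this paper, we construct optimal codes of length $n$, locality $r$ and any dimension over every field of size $q\ge\max\{2n,4(r+1)^2\}$, whenever $r+1$ divides $n$. We also prove matching limits for codes that inherit their distance from a Reed-Solomon code. Unless $\PGL_2(q)$ has a subgroup of order $r+1$, the largest such length that works for all dimensions is $q/2+\sqrt q-O(r)$ for $r+1\le\sqrt q/12$. Over prime fields, it drops to $q^{5/6+o(1)}$ or less for some $r=O(\sqrt q\log q)$. Our construction resembles a design of cyclic codes due to Luo, Xing and Yuan, with the points of an elliptic curve in place of the roots of unity.
\end{abstract}

\section{Introduction}
A storage system should be able to rebuild a lost symbol by reading only a few others. A code has {\it locality} $r$ if $r$ symbols always suffice (see Section \ref{subsec:2.1}). Locality has a price in distance: Gopalan, Huang, Simitci and Yekhanin \cite{GHSY12} showed that an $[n,k]$ linear code $C$ with locality $r$ satisfies
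\begin{equation}\label{eq:singleton}
d(C)\le n-k-\left\lceil\frac kr\right\rceil+2.
\end{equation}
This is the Singleton-type bound, and a code for which equality holds is called {\it optimal}. Reed-Solomon codes meet the classical Singleton bound over every field with at least $n$ elements, whatever the dimension. We are interested in the corresponding statement for \eqref{eq:singleton}, where both the field and the locality are prescribed in advance.

\subsection{Known results}
The basic construction is that of Tamo and Barg \cite{TB14}. It takes a {\it good polynomial}, that is, a polynomial of degree $r+1$ which is constant on many disjoint subsets of $\F_q$ of size $r+1$. It returns optimal codes of every dimension, whose length is the number of points in these subsets. Multiplicative and additive subgroups of $\F_q$ give good polynomials that cover almost the whole field, but they exist only for special $r$. For general $r$, a counting argument in \cite{TB14} gives $\lceil\binom q{r+1}/q^r\rceil$ subsets, and so a length of about $q/r!$.

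Removing the restriction on $r$ has been the aim of a long line of work. Further good polynomials were obtained by composition \cite{LMC18} and from Dickson polynomials \cite{LMT20}. Micheli \cite{M20} counted the subsets through the Galois group of the polynomial. Jin, Ma and Xing \cite{JMX20} reached length up to $q+1$ from subgroups of order $r+1$ of $\PGL_2(q)$, and good rational functions are studied in the recent paper \cite{LMTZ26}. Codes on elliptic curves appear in \cite{BHHMV17,LMX19,MX23}. The optimal codes of \cite{LMX19,MX23} can be longer than $q+1$, but they have dimension $k\equiv1\pmod r$, and $r+1$ cannot be a prime larger than $3$. For small distances the picture is different. Luo, Xing and Yuan \cite{LXY19} gave optimal cyclic codes of unbounded length for $d=3,4$, and the codes of \cite{GXY19} for $d\le r+1$ need no divisibility relation between $q$ and $r$.

To our knowledge, no guarantee of order better than $q/r!$, up to an absolute constant, has been available for all $q$, $r$ and $k$. In characteristic $2$, for instance, it was not known whether a field of size polynomial in $n$ always suffices.

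\subsection{Our result}
Our main theorem has no divisibility condition involving $q$.

\begin{theorem}\label{thm:1.1}
Let $q$ be a prime power and let $r$ be a positive integer with $r+1\le2\sqrt q$. Let $n$ be a positive multiple of $r+1$ with
\[n\le\frac{q+1}2+\sqrt q-2(r+1).\]
Then, for every $k$ with $1\le k\le\frac{rn}{r+1}$, there is an optimal $q$-ary $[n,k]$ locally repairable code with locality $r$.
\end{theorem}

We say that a code is of {\it Reed-Solomon type} if it is contained in a generalized Reed-Solomon code of the same length and the same minimum distance. The codes of Theorem \ref{thm:1.1} are of this type, as are those obtained from good polynomials. Within this class, the restrictions on $n$ and on $r$ in Theorem \ref{thm:1.1} are both essentially necessary.

\begin{theorem}\label{thm:1.2}
Let $C$ be an optimal $q$-ary $[n,k]$ code of Reed-Solomon type with locality $r$ and disjoint repair groups. Assume that $k=tr$ for an integer $t$ with $2\le t<\frac n{r+1}$. Then
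\begin{itemize}
\item[{\rm (i)}] $n\le\frac{q+1}2+\sqrt q$, if $r+1\le\sqrt q/12$ and $\PGL_2(q)$ has no subgroup of order $r+1$; and
\item[{\rm (ii)}] $n\le7(r+1)^{1/3}q^{2/3}$, if $q$ and $r+1$ are primes and no multiple of $r+1$ lies in the interval $[q+1-2\sqrt q,\,q+1+2\sqrt q]$.
\end{itemize}
\end{theorem}

\begin{rmk}
\begin{itemize}
\item[{\rm (i)}] The hypotheses of Theorem \ref{thm:1.1} hold whenever $(r+1)|n$ and $q\ge\max\{2n,4(r+1)^2\}$. So every field of size at least $4n^2$ works for all such localities, and size $2n$ is enough when $r+1\le\sqrt{n/2}$.
\item[{\rm (ii)}] Theorems \ref{thm:1.1} and \ref{thm:1.2}(i) differ by only two repair groups. If $\PGL_2(q)$ does have a subgroup of order $r+1$, then its regular orbits give length $q-O(r)$, as in \cite{JMX20}. Hence, for $r+1\le\sqrt q/12$, the largest length for which optimal codes of Reed-Solomon type exist in all dimensions is now known up to $O(r)$ for every $q$.
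\item[{\rm (iii)}] The interval in Theorem \ref{thm:1.2}(ii) contains at most $4\sqrt q+1$ integers, and each has at most one prime factor above $2\sqrt q$. By the prime number theorem, for every large prime $q$ the hypothesis holds for some $r=O(\sqrt q\log q)$. The length is then $O(q^{5/6}(\log q)^{1/3})$.
\item[{\rm (iv)}] Theorem \ref{thm:1.2} makes no claim about codes that are not of Reed-Solomon type.
\end{itemize}
\end{rmk}

Our construction resembles the design of the cyclic codes in \cite{LXY19}. There, the repair groups are the cosets of a subgroup of order $r+1$, and a binomial factor of the generator polynomial imposes one parity check on each coset. The distance comes from a run of consecutive roots, and the code is optimal because the run and the binomial have roots in common. For lengths dividing $q+1$, the design is also made symmetric under inversion. What limits $r$ is that the ambient group has order $q-1$ or $q+1$. We use cosets in the group of an elliptic curve, whose order we are free to choose. Identifying each point with its inverse then brings us back to the projective line, at the cost of half of the points.

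The map of the line that arises is the one induced by an isogeny, given by V\'elu's formula \cite{V71}. Ben-Sasson, Carmon, Kopparty and Levit \cite{BCKL23} used such maps, on curves of suitably chosen order, to obtain fast Fourier transforms over all fields, and we borrow this device. In \cite{BHHMV17,MX23}, translations of elliptic curves were used for codes evaluated on the curve itself. The proof of Theorem \ref{thm:1.2} follows the Galois-theoretic viewpoint of \cite{M20}, and part (ii) applies the St\"ohr-Voloch bound in the manner of \cite{V89}.

\subsection{Open problems}
By Theorem \ref{thm:1.2}, a substantial improvement of Theorem \ref{thm:1.1} for all parameters must leave the class of Reed-Solomon type. We ask whether this can be done, first for the length.
\begin{open}
Let $r+1$ be a fixed prime. For large $q$ with $(r+1)\nmid q(q^2-1)$, are there optimal codes of every dimension and of length $(1-o(1))q$?
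\end{open}
The second question concerns large localities.
\begin{open}
Is there a constant $c$ such that optimal codes of every dimension exist whenever $(r+1)|n$ and $q\ge cn$?
\end{open}

\subsection{Organization of the paper}
Section 2 collects the facts on codes and curves that we need. Section 3 proves Theorem \ref{thm:1.1} and extends it to codes that repair several erasures locally. Section 4 proves Theorem \ref{thm:1.2}.

\section{Preliminaries}
This section fixes the notation and states the known results used in the proofs.

\subsection{Locally repairable codes}\label{subsec:2.1}
All codes in this paper are linear over $\F_q$.
\begin{defn}
A code $C\subseteq\F_q^n$ has {\it locality} $r$ if every coordinate lies in the support of a codeword of $C^\perp$ of weight at most $r+1$. It has {\it disjoint repair groups} if the coordinates can be partitioned into sets of size $r+1$, each of which is the support of a codeword of $C^\perp$.
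\end{defn}
The projection of $C$ on such a repair group has dimension at most $r$.

Let $\cP_m$ be the space of polynomials over $\F_q$ of degree at most $m$. As usual, the value at $\infty$ of an element of $\cP_m$ is its coefficient of $x^m$. For distinct $a_1,\dots,a_n\in\F_q\cup\{\infty\}$, nonzero $v_1,\dots,v_n\in\F_q$ and $1\le K\le n$, the code
\[\{(v_1h(a_1),\dots,v_nh(a_n)):h\in\cP_{K-1}\}\]
is a {\it generalized Reed-Solomon code}. It has parameters $[n,K,n-K+1]$, and for $K<n$ its dual is again such a code.

The degree of a nonconstant rational function $f=f_1/f_0$, with $f_0,f_1\in\F_q[x]$ coprime, is $\max\{\deg f_0,\deg f_1\}$. It equals $[\F_q(x):\F_q(f)]$.
\begin{defn}
Pairwise disjoint subsets $A_1,\dots,A_\ell$ of $\F_q\cup\{\infty\}$, each of size $s$, form a {\it split family of degree $s$} if some $f\in\F_q(x)$ of degree $s$ is constant on each $A_i$. The value $\infty$ is allowed.
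\end{defn}
A function of degree $s$ takes each value at most $s$ times, so each $A_i$ is a whole fibre of $f$.

\subsection{Elliptic curves and function fields}
Let $E$ be an elliptic curve over $\F_q$ in Weierstrass form, with zero element $O$. The coordinate function $x$ has a double pole at $O$ and no other pole. We have $x(P)=x(P')$ if and only if $P'=\pm P$. The functions on $E$ that are invariant under $P\mapsto-P$ form the subfield $\F_q(x)$, which has index $2$. The group $E(\F_q)$ is generated by two elements, and its Sylow $2$-subgroup is cyclic when $q$ is even. These facts can be found in \cite{Si09}. We also need the theorem of Deuring and Waterhouse \cite[Theorem 4.1]{W69}.

\begin{lemma}\label{lem:2.1}
If $a$ is an integer with $\gcd(a,q)=1$ and $|a|\le2\sqrt q$, then some elliptic curve over $\F_q$ has exactly $q+1-a$ rational points.
\end{lemma}

For a function field $F$ with full constant field $\F_q$, we write $N(F)$ for the number of rational places and $\gamma(F)$ for the genus.

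\begin{lemma}\label{lem:2.2}
\begin{itemize}
\item[{\rm (i)}] $|N(F)-q-1|\le2\gamma(F)\sqrt q$.
\item[{\rm (ii)}] If $F=\F_q(x,y)$ with $x,y$ nonconstant, then $\gamma(F)\le([F:\F_q(x)]-1)([F:\F_q(y)]-1)$.
\item[{\rm (iii)}] A place that splits completely in a finite separable extension also splits completely in its Galois closure.
\item[{\rm (iv)}] Let $q$ be prime and let $D$ be a divisor of $F$ with $\deg D<q$. If the Riemann-Roch space of $D$ contains $m+1\ge2$ linearly independent functions, then
\[N(F)\le(m+1)\gamma(F)+\left(\frac qm+1\right)\deg D.\]
\end{itemize}
\end{lemma}
Parts (i)--(iii) are the Hasse-Weil bound, Riemann's inequality and a standard property of composita; see \cite[Sections 5.2, 3.11 and 3.9]{St09}. Part (iv) follows from the St\"ohr-Voloch theorem \cite[Theorem 2.13]{SV86}. For a base-point-free linear system of dimension $m$ and degree $\Delta$, with Frobenius orders $\nu_0<\dots<\nu_{m-1}$, that theorem states
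\[mN(F)\le(\nu_1+\dots+\nu_{m-1})(2\gamma(F)-2)+(q+m)\Delta.\]
The given functions define such a system with $\Delta\le\deg D$. Since $\Delta$ is less than the characteristic, the system is classical \cite[Section 1]{SV86}. So the $\nu_i$ are distinct elements of $\{0,1,\dots,m\}$, and their sum is at most $m(m+1)/2$.

\section{Constructions}
We first turn a split family into optimal codes, and then produce large split families from elliptic curves. The last subsection treats the repair of several erasures.

\subsection{A general result}
The following lemma is the construction of \cite{TB14,JMX20}, described through its parity checks in the way that \cite{LXY19} describes cyclic codes.

\begin{lemma}\label{lem:3.1}
Let $A_1,\dots,A_\ell\subseteq\F_q$ be a split family of degree $s=r+1$, and put $n=\ell s$. For every $k$ with $1\le k\le\ell r$, there is an optimal $[n,k]$ code of Reed-Solomon type with locality $r$ and repair groups $A_1,\dots,A_\ell$.
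\end{lemma}
\begin{proof}
Write $k=tr-b$ with $1\le t\le\ell$ and $0\le b\le r-1$. Put $u=\ell-t$ and
\[d=us+b+2=n-k-\left\lceil\frac kr\right\rceil+2.\]
Note that $2\le d\le n$. We index the coordinates by the points of $A_1\cup\dots\cup A_\ell$.

Let $f=f_1/f_0$, with $f_0,f_1$ coprime, be a function of degree $s$ that is constant on each $A_i$. Set $w_i=f_0$ if the value of $f$ on $A_i$ is finite, and $w_i=f_1$ otherwise. Then $w_i$ has no zero on $A_i$, and the restrictions of $f_0$ and $f_1$ to $A_i$ are scalar multiples of the restriction of $w_i$.

We use two spaces of parity checks. The space $U$ is spanned by $\ell$ vectors, the $i$th of which equals $w_i^u$ on $A_i$ and is zero elsewhere. The space $W$ consists of the evaluations of $\cP_{d-2}$. Thus $\dim U=\ell$ and $\dim W=d-1$. Let $C=(U+W)^\perp$. As $U\subseteq C^\perp$, the code has locality $r$ with repair groups $A_i$. As $C\subseteq W^\perp$, and $W^\perp$ is a generalized Reed-Solomon code of distance $d$, every nonzero codeword has weight at least $d$.

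Consider the $u+1$ polynomials $f_0^{u-j}f_1^j$ for $0\le j\le u$. They are linearly independent because $f$ is nonconstant. Their degrees are at most $us\le d-2<n$, so their evaluations are linearly independent elements of $W$. On each $A_i$ they are scalar multiples of $w_i^u$, so these evaluations also lie in $U$. Hence $\dim(U\cap W)\ge u+1$, and
\[\dim C\ge n-\ell-(d-1)+(u+1)=(\ell-u)r-b=k.\]
The right-hand side of \eqref{eq:singleton} is strictly decreasing in the dimension. It follows that $\dim C=k$ and $d(C)=d$.
\end{proof}

\begin{ex}{\rm
Let $s|n$ and $n|(q-1)$, and let $\beta$ be a primitive $n$th root of unity. Take the $A_i$ to be the cosets of the subgroup of order $s$ in $\langle\beta\rangle$, and take $f=x^s$. Then $U^\perp$ is the cyclic code generated by $x^{n/s}-1$, and $W^\perp$ is the cyclic code with roots $1,\beta,\dots,\beta^{d-2}$. The intersection $U\cap W$ corresponds to the common roots $1,\beta^s,\dots,\beta^{us}$. Up to equivalence, $C$ is the first cyclic code of \cite[Section 3.1]{LXY19}.
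}\end{ex}

The next lemma replaces $\langle\beta\rangle$ by the group of an elliptic curve.

\begin{lemma}\label{lem:3.3}
Let $E$ be an elliptic curve over $\F_q$ with $N$ rational points, and let $s\ge2$ divide $N$. Then $\F_q$ contains a split family of degree $s$ with at least $(N/s-4)/2$ members. For even $q$, it contains one with at least $(N/s-2)/2$ members.
\end{lemma}
\begin{proof}
The abelian group $E(\F_q)$ has a subgroup $H$ of order $s$. Define a function on $E$ by
\[\Phi(P)=\sum_{T\in H}x(P+T).\]
It is defined over $\F_q$ and is invariant under translation by $H$. The term indexed by $T$ has a double pole at $-T$ and no other pole. These poles are distinct, so $\Phi$ has degree $2s$. Moreover,
\[\Phi(-P)=\sum_{T\in H}x(P-T)=\Phi(P).\]
Therefore $\Phi=f(x)$ for some $f\in\F_q(x)$, and comparing degrees gives $\deg f=s$.

For $P\in E(\F_q)$ with $2P\notin H$, put
\[A_P=\{x(P+T):T\in H\}.\]
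Since $P\notin H$, we have $A_P\subseteq\F_q$. If $x(P+T)=x(P+T')$ for distinct $T,T'\in H$, then $P+T=-P-T'$, and so $2P\in H$. As this is excluded, $|A_P|=s$. The function $f$ takes the value $\Phi(P)$ at every point of $A_P$. Finally, $A_P$ and $A_{P'}$ are equal if $P'\in\pm P+H$, and are disjoint otherwise.

The sets $A_P$ thus form a split family with $(N/s-\tau)/2$ members, where $\tau$ is the number of elements of order at most $2$ in $E(\F_q)/H$. This quotient is generated by two elements, so $\tau\le4$. For even $q$ its Sylow $2$-subgroup is cyclic, so $\tau\le2$.
\end{proof}

\begin{ex}{\rm
Let $q=256$. The order of $\PGL_2(256)$ is not divisible by $7$, $9$, $11$ or $13$. For these values of $r+1$, the counting argument of \cite{TB14} guarantees just one repair group. By Lemma \ref{lem:2.1}, every even $N$ between $226$ and $288$ is the order of an elliptic curve. Lemmas \ref{lem:3.1} and \ref{lem:3.3} give optimal codes of every dimension with the following parameters.
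\[\begin{array}{c|cccc}
\text{locality }r&6&8&10&12\\\hline
\text{order }N&280&288&286&286\\
\text{repair groups}&19&15&12&10\\
\text{length }n&133&135&132&130
\end{array}\]
}\end{ex}

\subsection{Proof of Theorem \ref{thm:1.1}}\label{subsec:3.2}
\begin{proof}
Put $s=r+1$, and let $p$ be the characteristic of $\F_q$. Let $N_1$ be the largest multiple of $s$ that does not exceed $q+1+2\sqrt q$, and put $N_2=N_1-s$. Since $s\le2\sqrt q$, we have
\[q+1-2\sqrt q\le q+1+2\sqrt q-2s<N_2<N_1\le q+1+2\sqrt q.\]
Suppose that $p$ divides both $q+1-N_1$ and $q+1-N_2$. Then $p$ divides $s$, hence $N_1$, and hence $q+1$, which is impossible. So Lemma \ref{lem:2.1} provides an elliptic curve whose number $N$ of rational points is $N_1$ or $N_2$.

By Lemma \ref{lem:3.3}, $\F_q$ contains a split family of degree $s$ with $\ell_0$ members, where
\[\ell_0s\ge\frac N2-2s>\frac{q+1}2+\sqrt q-3s\ge n-s.\]
As $s$ divides $n$, this gives $\ell_0\ge n/s$. We keep $n/s$ of the members and apply Lemma \ref{lem:3.1}.
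\end{proof}

\subsection{Codes that repair several erasures locally}
Let $\delta\ge2$. A code has {\it $(r,\delta)$-locality} if every coordinate lies in a set of at most $r+\delta-1$ coordinates on which the projected code has distance at least $\delta$. By \cite{PKLK12}, such a code satisfies
\begin{equation}\label{eq:delta}
d\le n-k+1-\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1).
\end{equation}

\begin{theorem}
Put $s=r+\delta-1$, and assume that $s\le2\sqrt q$. If $n=\ell s\le\frac{q+1}2+\sqrt q-2s$ and $1\le k\le\ell r$, then there is a $q$-ary $[n,k]$ code with $(r,\delta)$-locality that meets \eqref{eq:delta}.
\end{theorem}
\begin{proof}
The argument of Section \ref{subsec:3.2} gives a split family $A_1,\dots,A_\ell\subseteq\F_q$ of degree $s$. Define $t,b,u,f_0,f_1$ and $w_i$ as in the proof of Lemma \ref{lem:3.1}. Put $d=us+b+\delta\le n$, which is the right-hand side of \eqref{eq:delta}. Let $W$ consist of the evaluations of $\cP_{d-2}$. Let $U$ consist of the vectors whose restriction to each $A_i$ is the evaluation of an element of $w_i^u\cP_{\delta-2}$, so that $\dim U=\ell(\delta-1)$. The code $C=(U+W)^\perp$ has $(r,\delta)$-locality and distance at least $d$.

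The polynomials $x^mf_0^{u-j}f_1^j$, for $0\le m\le\delta-2$ and $0\le j\le u$, have degree at most $d-2$. They are linearly independent because $x$ has degree $s\ge\delta$ over $\F_q(f)$. Their evaluations lie in $U\cap W$, and therefore
\[\dim C\ge n-\ell(\delta-1)-(d-1)+(u+1)(\delta-1)=k.\]
By \eqref{eq:delta}, the dimension is exactly $k$ and the distance is exactly $d$.
\end{proof}

\section{Upper bounds}
We show that the repair groups of a code as in Theorem \ref{thm:1.2} form a split family. We then bound the size of a split family by counting points on a curve. Throughout this section, $s=r+1$ and $\ell=n/s$.

\subsection{A general result}
\begin{lemma}\label{lem:4.1}
Let $C$ be as in Theorem \ref{thm:1.2}. Then the sets $A_1,\dots,A_\ell$ of evaluation points of its repair groups form a split family of degree $s$.
\end{lemma}
\begin{proof}
Since $C$ is optimal, $d(C)=n-ts+2$. The generalized Reed-Solomon code that contains $C$ therefore has dimension $ts-1$. After rescaling the coordinates, $C$ consists of the evaluations of a subspace $V$ of $\cP_{ts-2}$ of dimension $tr$. The restriction of $V$ to each $A_i$ has dimension at most $r$.

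Let $h_i\in\cP_s$ be the product of $x-a$ over the finite points $a\in A_i$. As an element of $\cP_s$, it vanishes exactly on $A_i$. For a set $J\subseteq\{1,\dots,\ell\}$ of size $t-1$, put $h_J=\prod_{j\in J}h_j$. The elements of $V$ that vanish on $\bigcup_{j\in J}A_j$ form a space of dimension at least $tr-(t-1)r=r$. This space is contained in $h_J\cP_{r-1}$, because $ts-2-(t-1)s=r-1$. Comparing dimensions, we get $h_J\cP_{r-1}\subseteq V$. For $i\notin J$, the restriction of $h_J\cP_{r-1}$ to $A_i$ has dimension $r$. Hence
\begin{equation}\label{eq:restriction}
V|_{A_i}=(h_J\cP_{r-1})|_{A_i}.
\end{equation}

Fix $i\ge3$. Since $\ell\ge t+1$, there is a set $I\subseteq\{1,\dots,\ell\}\setminus\{1,2,i\}$ of size $t-2$. Apply \eqref{eq:restriction} to $J=I\cup\{1\}$ and to $J=I\cup\{2\}$, and cancel the factors indexed by $I$, which have no zero on $A_i$. This gives
\[(h_1\cP_{r-1})|_{A_i}=(h_2\cP_{r-1})|_{A_i}.\]
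The code $\cP_{r-1}|_{A_i}$ has parameters $[r+1,r,2]$, so its dual is spanned by one vector $(v_a)_{a\in A_i}$ with no zero entry. The duals of the two codes above are spanned by $(v_a/h_1(a))_a$ and $(v_a/h_2(a))_a$. These vectors must be proportional, so $h_1/h_2$ is constant on $A_i$. The function $h_1/h_2$ has degree $s$, and it equals $0$ on $A_1$ and $\infty$ on $A_2$. The lemma follows.
\end{proof}

Let $f$ be a function of degree $s$ that is constant on each $A_i$. Then $\ell$ distinct rational places of $\F_q(f)$ split completely in $\F_q(x)$. In particular, $\F_q(x)/\F_q(f)$ is separable. Let $L$ be its Galois closure and let $G$ be the Galois group of $L/\F_q(f)$.

\begin{lemma}\label{lem:4.2}
Let $y\ne x$ be a conjugate of $x$ over $\F_q(f)$. Put $F=\F_q(x,y)$ and $e=[F:\F_q(x)]$. Then $\F_q$ is the full constant field of $F$, and
\[[F:\F_q(y)]=e\le s-1,\qquad N(F)\ge ne,\qquad\gamma(F)\le(e-1)^2.\]
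\end{lemma}
\begin{proof}
Both $\F_q(x)$ and $\F_q(y)$ contain $\F_q(f)$ and have degree $s$ over it, so $[F:\F_q(y)]=e$. The conjugates of $y$ over $\F_q(x)$ are among the $s-1$ conjugates of $x$ other than $x$, so $e\le s-1$. By Lemma \ref{lem:2.2}(iii), the $\ell$ places above split completely in $L$, and hence in $F$. This gives $\ell se=ne$ places of $F$ with residue field $\F_q$, and shows that $\F_q$ is the full constant field. The bound on the genus is Lemma \ref{lem:2.2}(ii).
\end{proof}

\subsection{Proof of part (i) of Theorem \ref{thm:1.2}}
\begin{proof}
If $\F_q(x)/\F_q(f)$ were a Galois extension, then $G$ would be a subgroup of order $s$ of ${\rm Aut}(\F_q(x)/\F_q)=\PGL_2(q)$. So $x$ has a conjugate $y\notin\F_q(x)$, and Lemma \ref{lem:4.2} applies with $e\ge2$. Together with Lemma \ref{lem:2.2}(i), it gives
\[n\le\frac{q+1}e+\frac{2(e-1)^2}e\sqrt q.\]

{\bf Case 1.} $e=2$.

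The right-hand side equals $\frac{q+1}2+\sqrt q$, as required.

{\bf Case 2.} $3\le e\le s-1$.

Since $s\le\sqrt q/12$, we obtain
\[n\le\frac{q+1}3+2s\sqrt q\le\frac{q+1}3+\frac q6<\frac{q+1}2.\qedhere\]
\end{proof}

\subsection{Proof of part (ii) of Theorem \ref{thm:1.2}}
\begin{proof}
The interval $[q+1-2\sqrt q,\,q+1+2\sqrt q]$ contains no multiple of $s$. Hence $s>4\sqrt q$, and $s$ divides none of $q-1$, $q$ and $q+1$. If $s>q/3$, then the claim follows from $n\le q+1$. So we assume that $s\le q/3$, which forces $q>144$. Choose any conjugate $y\ne x$, and define $F$ and $e$ as in Lemma \ref{lem:4.2}.

We first claim that $s\le2e^2$. The group $G$ acts faithfully and transitively on the $s$ conjugates of $x$, and $s$ is prime. By Burnside's theorem \cite[Theorem 3.5B]{DM96}, either $G$ is doubly transitive, or it acts as a group of affine maps of $\F_s$.

{\bf Case 1.} $G$ is doubly transitive.

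Then $e=s-1$, and the claim holds.

{\bf Case 2.} $G$ is a group of affine maps.

Only the identity fixes both $x$ and $y$, so $F=L$. Let $\sigma\in G$ have order $s$. Put $\gamma=\gamma(F)$, and let $\gamma'$ be the genus of the fixed field of $\sigma$. Since $s\ne q$, ramification over this fixed field is tame, and the Hurwitz genus formula reads
\[2\gamma-2=s(2\gamma'-2)+B(s-1),\]
where $B$ is the total degree of the ramified places. Suppose that $2\gamma+1<s$. Then $\gamma'\le1$.

If $\gamma'=1$, then $B=0$ and $\gamma=1$. A rational place fixed by $\sigma$ would be ramified, so $s$ divides $N(F)$. By Lemma \ref{lem:2.2}(i), $N(F)$ lies in the interval above, a contradiction.

If $\gamma'=0$, then $2\gamma=(B-2)(s-1)<s-1$, and so $\gamma=0$. As $F$ has a rational place, it is a rational function field. Then $s$ divides $|\PGL_2(q)|=q(q^2-1)$, again a contradiction.

Therefore $s\le2\gamma+1\le2(e-1)^2+1\le2e^2$, and the claim is proved.

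The claim and $s>4\sqrt q$ give $e^4>q$. Put $z=(q/e)^{1/3}$ and $a=\lfloor z\rfloor$. Then $1\le a<e$. Since $y$ has degree $e$ over $\F_q(x)$, the functions $x^iy^j$ with $0\le i,j\le a$ are linearly independent over $\F_q$. They lie in the Riemann-Roch space of $D=a(x)_\infty+a(y)_\infty$, where $(x)_\infty$ and $(y)_\infty$ are the pole divisors in $F$. As $e<q/3$, we have
\[\deg D=2ae\le2q^{1/3}e^{2/3}<q.\]
Apply Lemma \ref{lem:2.2}(iv) with $m=a(a+2)$. By Lemma \ref{lem:4.2},
\[ne\le(a+1)^2e^2+\left(\frac q{a(a+2)}+1\right)2ae.\]
We divide by $e$ and use $a\le z<a+2$, $a+1\le2z$, $z^3e=q$ and $2z^2\le q$. This yields
\[n\le4z^2e+\frac{2q}z+2z\le\frac{7q}z=7e^{1/3}q^{2/3}<7s^{1/3}q^{2/3}.\qedhere\]
\end{proof}

\end{document}
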